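\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\PP}{\mathbf P}
\newcommand{\Aff}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\N}{\mathcal N}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\uu}{\mathfrak u}
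\title[Quantum invariants of homogeneous varieties in higher genus]{The quantum invariants of homogeneous varieties in higher genus: the exact enumerative range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The mixed invariants of Ruan and Tian \cite{RT} count maps from a fixed curve that solve a perturbed Cauchy--Riemann equation. For homogeneous varieties, Li and Tian \cite{LT} showed that no perturbation is needed in genus zero: over any algebraically closed field, the numbers of actual morphisms satisfy the composition law. They left higher genus aside, because the space of morphisms then need not have the expected dimension. In this paper we determine, for every homogeneous variety and every genus, the exact range in which their theorem remains true.

Let $K$ be an algebraically closed field of any characteristic. Let $X=G/P$ have dimension $d>0$, where $G$ is semisimple and simply connected and $P$ is a reduced parabolic subgroup. Let $\Sigma$ be a smooth projective curve of genus $g\ge1$. For an effective class $B\in A_1X$, let $\Mor(\Sigma,B)$ be the scheme of morphisms $\Sigma\to X$ of class $B$, and put
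\[c(B)=c_1(X)\cdot B,\qquad \rho(B)=c(B)+d(1-g).\]
Take distinct points $z_1,\dots,z_n\in\Sigma$ and subvarieties $Y_1,\dots,Y_n,Z_1,\dots,Z_m$ of $X$ with
\begin{equation}\label{codim}
\sum\codim Y_i+\sum\codim Z_j=\rho(B)+m.
\end{equation}
After replacing these subvarieties by general translates, we form the scheme
\[\Lambda=\{(f,w_1,\dots,w_m)\in\Mor(\Sigma,B)\times\Sigma^m\mid f(z_i)\in Y_i,\ f(w_j)\in Z_j\}.\]
In genus zero the analogous scheme is finite, and its length is the invariant $\Phi_B(Y_\cdot\mid Z_\cdot)$ of \cite[Definition-Theorem 0.1]{LT}. Let $\sum_l\zeta_l\times\tilde\zeta_l$ be the class of the diagonal of $X$. The composition law, applied to a rational curve with $g$ nodes, predicts that $\Lambda$ has length
\begin{equation}\label{Phi}
\Phi_{(B,g)}(Y_\cdot\mid Z_\cdot)=\sum_{l_1,\dots,l_g}\Phi_B(Y_\cdot,\zeta_{l_1},\tilde\zeta_{l_1},\dots,\zeta_{l_g},\tilde\zeta_{l_g}\mid Z_\cdot).
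\end{equation}
We take this as the definition of $\Phi_{(B,g)}$. By \cite[Theorem 0.2]{LT} these numbers also obey the composition law for $g=g_1+g_2$. Over $\mathbf C$ they are the mixed invariants of \cite{RT}, and for $m=0$ they are the fixed-domain Gromov--Witten invariants. We call $(\Sigma,B,m)$ \emph{enumerative} if $\Lambda$ is finite of length \eqref{Phi} for all $n$, all distinct $z_i$ and all subvarieties satisfying \eqref{codim}.

Our answer needs some notation. Let $I$ index the simple roots that are not roots of the Levi factor of $P$. Then $A_1X$ is a quotient of the coroot lattice, with basis $l_i=[\alpha_i^\vee]$, $i\in I$. For $B=\sum b_il_i$ put $|B|=\sum b_i$. Each $J\subseteq I$ gives a projection $X\to X_J$ onto the homogeneous variety with index set $J$, whose dimension we denote by $d_J$. We call $B$ \emph{$J$-vertical} if $b_j=0$ for all $j\in J$. Let $o\in X$ be the base point.

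\begin{definition}
For an effective class $\gamma\ne0$ and $s\ge0$, let $\Gamma_s(\gamma)\subseteq X^{s+1}$ be the set of tuples that lie, together with $o$, on a connected effective $1$-cycle of class $\gamma$ with rational components. Its dimension is at most $c(\gamma)+s-1$, and we call $\gamma$ \emph{$s$-rigid} if equality holds. We let $\ell^m_J(B)$ be the least $k\ge0$ for which
\[B=B'+\gamma_1+\dots+\gamma_k,\]
where $B'$ is effective and $J$-vertical, $\gamma_\nu$ is $s_\nu$-rigid, and $\sum s_\nu\le m$.
\end{definition}

Rigidity is a genus zero notion. Over $\mathbf C$ it says that some $(s+2)$-point genus zero invariant of class $\gamma$ is nonzero. The $0$-rigid classes are the nonzero classes $[\alpha^\vee]$ of the \emph{quantum roots}, that is, of the positive roots $\alpha$ whose support contains no simple root longer than $\alpha$ (Lemma \ref{quantum}). In the simply laced case every positive root is quantum. The condition that governs enumerativity is
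\begin{equation}\label{star}
\ell^m_J(B)>g\,d_J\qquad\text{for every nonempty }J\subseteq I.
\end{equation}

\begin{theorem}\label{main}
Suppose \eqref{star} holds. Then $(\Sigma,B,m)$ is enumerative for every curve $\Sigma$ of genus $g$. Moreover, $\Mor(\Sigma,B)$ is irreducible and reduced of dimension $\rho(B)$, the invariant $\Phi_{(B,g)}$ is not identically zero, and $\Lambda$ is reduced when $\operatorname{char}K=0$.
\end{theorem}

\begin{theorem}\label{converse}
Suppose $B\ne0$ and $\Phi_{(B,g)}$ is not identically zero. If \eqref{star} fails, then $(\Sigma,B,m)$ is enumerative for no curve $\Sigma$ of genus $g$. More precisely, for $n$ large and any distinct $z_i$, there are subvarieties satisfying \eqref{codim} for which $\Lambda$ is infinite or has length strictly less than \eqref{Phi}.
\end{theorem}

Thus, for nonzero classes that carry a nonzero invariant, enumerativity does not depend on the curve. Here are some explicit cases.

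\begin{corollary}\label{cor}
\begin{enumerate}
\item Let $G$ be simple, $I=\{i\}$ and $m=0$. Let $a$ be the coefficient of $\alpha_i^\vee$ in the coroot of the highest root. Then \eqref{star} is the condition $b_i>agd$.
\item Let $X$ be a partial flag variety of type $A$ and $m=0$. Then \eqref{star} says that for all $J=\{j_1<\dots<j_r\}$,
\[\sum_{\nu=1}^rb_{j_\nu}-\sum_{\nu=1}^{r-1}\min\{b_i\mid i\in I,\ j_\nu\le i\le j_{\nu+1}\}>g\,d_J.\]
For flags in $K^3$ this reads $\min(b_1,b_2)>2g$ and $\max(b_1,b_2)>3g$.
\item For curves of degree $b$ in $\PP^2$, \eqref{star} is the condition $m<3(b-2g)$.
\item For any $X$, \eqref{star} holds if $c(l_i)b_i>g(d+1)d_{\{i\}}+m(d-1)$ for all $i\in I$.
\end{enumerate}
\end{corollary}

The main step is a bound valid in all degrees. The empty set contributes $0$ to the maximum below.

\begin{theorem}\label{dimension}
For every $\Sigma$ and every effective $B$,
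\[\dim\Mor(\Sigma,B)\le\rho(B)+\max_{J\subseteq I}\bigl(g\,d_J-\ell^0_J(B)\bigr).\]
\end{theorem}

\begin{remark}
As in \cite{LT}, solutions are counted with multiplicity in positive characteristic. Outside the range \eqref{star}, particular choices of the $Y_i$ and $Z_j$ may still give the length \eqref{Phi}. We do not compute the length of $\Lambda$ there.
\end{remark}

We outline the proofs. A general map $\Sigma\to X$ is a rational map to the open cell, which is a unipotent group. Up to translation it is determined by its principal parts, and these are subject to $gd$ nonlinear equations. A contracting torus action lets us discard the poles that do not move independently. We let the other poles collide in clusters whose degrees are classes of quantum roots. In the limit the equations become linear in the residues of the clusters, and a packing argument in the root system counts how many of them are independent. This proves Theorem \ref{dimension}. Next, we obtain \eqref{Phi} from the sections of a general $X$-bundle and specialize to the trivial bundle. Under \eqref{star} no solution is lost in the limit. When \eqref{star} fails, we exhibit lost solutions by attaching rigid tails to a map into a fibre of $X\to X_J$.

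The closest earlier result is due to Lian and Pandharipande \cite{LP}. They prove enumerativity on $G/P$ over $\mathbf C$ when the pointed curve is general, $m=0$, all $Y_i$ are points and $c(B)$ is sufficiently large. Grassmannians in large degree go back to \cite{Be,BDW}. For point conditions on $\PP^r$, Farkas and Lian \cite{FL} obtained the range $b\ge rg+r$, which agrees with Corollary \ref{cor}(1) since $r$ then divides $b$, and Lian \cite{Li} computed the counts in all degrees. For partial flag varieties of type $A$, the parallel question for Hyperquot schemes is posed in \cite{OSX}. Contracted curves with rational tails appear as an obstruction in \cite{BLLRST} and, for moving points in low genus, in \cite{Io,Zi}. Holla \cite{Ho1} proved that $\Mor(\Sigma,B)$ is irreducible for sufficiently dominant $B$. We borrow the use of a general bundle from \cite{Ho2}. Principal parts of maps to flag varieties come from \cite{Gr,BHMM}, and the cones we build from them are modelled on the fibres of the Zastava spaces \cite{FM}. Quantum roots are studied in \cite{BMO} and, under the name of cosmall roots, in \cite{BM}.

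In \S1 we compare $\Phi_{(B,g)}$ with the length of $\Lambda$. In \S2 we treat rational curves and roots, and in \S3 maps of genus $g$. Theorems \ref{main} and \ref{converse} are proved in \S4.

\section{The quantum invariants in genus $g$}

In this section we express $\Phi_{(B,g)}$ as the length of $\Lambda$ plus a boundary term.

We begin with some standard facts. By Kleiman's theorem \cite{Kl}, under a morphism from a variety to a homogeneous variety, the preimage of a general translate of a subvariety is empty or of the expected pure codimension. In characteristic zero it is smooth if the source and the subvariety are. The scheme $\Mor(\Sigma,B)$ has dimension at least $\rho(B)$ at every point, and is a local complete intersection where equality holds \cite[II.1]{Ko}. Its components are $G$-stable. The scheme $\Mor(\PP^1,B)$ is smooth of pure dimension $c(B)+d$ \cite[Lemma 2.1]{LT}. Adding a point $z_i$ with $Y_i=X$ changes neither $\Lambda$ nor \eqref{Phi}, so we assume $n\ge1$.

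Let $\mathfrak B$ be the stack of triples $(C,z_\cdot,E)$, where $C$ is an irreducible nodal curve of arithmetic genus $g$, the $z_i$ are distinct smooth points, and $E$ is a principal $G$-bundle. A section of $E/P$ is a $P$-bundle inducing $E$, and it has a class in $A_1X$. Let $\mathfrak P$ be the analogous stack of $P$-bundles of class $B$. Both stacks are smooth, and $\dim\mathfrak P-\dim\mathfrak B=\rho(B)$. Both are irreducible. Indeed, smooth curves are dense in them, and on a smooth curve the components of the stack of bundles are indexed by the fundamental group of the structure group \cite{DS}, which is $0$ for $G$ and $A_1X$ for $P$.

Let $S$ be an irreducible affine variety smooth over $\mathfrak B$. Let $W^\circ\to S$ parametrize a section of class $B$ together with smooth points $w_1,\dots,w_m$, distinct from each other and from the $z_i$. It is smooth of pure dimension $\dim S+\rho(B)+m$. It is open in the coarse moduli scheme of stable maps to $E/P$ whose $i$-th marked point lies over $z_i$ for $i\le n$. This moduli scheme is projective over $S$ in every characteristic \cite[\S2]{AO}. Let $W$ be the closure of $W^\circ$ and put $\partial W=W-W^\circ$. By Zariski's connectedness theorem, the domain of any stable map in $W$ maps to $C$ with connected fibres. If $C$ is smooth, the stable map is therefore a section with trees of rational curves attached.

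The ring $A^*X\otimes\mathbf Q$ is generated by Chern classes of homogeneous bundles. Writing the classes of $Y_i$ and $Z_j$ in this way, we extend them to $E/P$. Let $\Theta\in A^{\rho(B)+m}W\otimes\mathbf Q$ be the product of their pull-backs under the evaluation maps. For $s\in S$, let $[W]_s\in A_{\rho(B)+m}W_s$ be the Gysin specialization of $[W]$.

\begin{proposition}\label{constant}
For every $s\in S$ we have $\deg(\Theta\cap[W]_s)=\Phi_{(B,g)}(Y_\cdot\mid Z_\cdot)$.
\end{proposition}

\begin{proof}
The degree is independent of $s$ by \cite[Proposition 10.2]{Fu}. Suppose that $W_s^\circ$ has pure dimension $\rho(B)+m$. Then $W^\circ\to S$ is flat along it. If also $\dim\partial W_s<\rho(B)+m$, then $[W]_s$ is the closure of the cycle $[W^\circ_s]$. Both conditions hold for general $s$. Since $\mathfrak B$ is irreducible, the degree is therefore independent of $S$ too, and we may compute it at any point of $\mathfrak B$.

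Choose general points $z_i,a_k,a_k'\in\PP^1$ and general $\sigma_k\in G$, $1\le k\le g$. Glue $a_k$ to $a'_k$, and glue the trivial bundle there by $\sigma_k$. A section of the resulting $E/P$ is a map $f:\PP^1\to X$ with $f(a'_k)=\sigma_kf(a_k)$.

Let $\overline M$ be the space of genus zero stable maps to $\PP^1\times X$ of class $(1,B)$, with marked points over $z_i,a_k,a_k'$ and $m$ further marked points. It has pure dimension $c(B)+d+m$, and the maps with smooth domain form a smooth dense open subset. The gluing conditions define the preimage $\overline M_\sigma$ of a general translate of the $g$-th power of the diagonal. By Kleiman's theorem, $\overline M_\sigma$ has pure dimension $\rho(B)+m$ and contains $W_s^\circ$ as a dense open subscheme. Every point of $W_s$ comes from $\overline M_\sigma$, as one sees by cutting one node on each of the $g$ loops of its domain. So the two conditions above hold at $s$. Finally, the class of $\overline M_\sigma$ is the pull-back of the product of the $g$ diagonal classes. The degree of $\Theta$ on it is \eqref{Phi}.
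\end{proof}

From now on $s\in S$ is a point corresponding to $(\Sigma,z_\cdot)$ and the trivial bundle. There is then an evaluation map $\ev:W_s\to X^{n+m}$.

\begin{proposition}\label{compare}
Suppose $\Mor(\Sigma,B)$ is empty or of dimension $\rho(B)$.
\begin{enumerate}
\item The class $[W]_s$ is represented by $[\overline{W_s^\circ}]+R$ with $R$ supported on $\partial W_s$. The scheme $\Lambda$ is finite, and for any such $R$,
\[\Phi_{(B,g)}(Y_\cdot\mid Z_\cdot)=\length\Lambda+\deg\bigl([\textstyle\prod Y_i\times\prod Z_j]\cdot\ev_*R\bigr).\]
\item Suppose $\Phi_{(B,g)}$ is not identically zero and $\xi\in W_s-\overline{W_s^\circ}$. Then $R$ can be chosen effective, with $\xi$ in its support.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $W^\circ\to S$ is flat along $W^\circ_s$, which gives the decomposition. By Kleiman's theorem, $\Lambda$ is finite, lies in $W^\circ_s$, and maps to the smooth locus of $\prod Y_i\times\prod Z_j$. For the same reason it is the whole preimage of this product in $\overline{W^\circ_s}$. Since $W^\circ_s$ is Cohen--Macaulay, the first summand contributes $\length\Lambda$ \cite[Proposition 7.1]{Fu}. This proves (1).

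For (2), Proposition \ref{constant} shows that $\mathfrak P\to\mathfrak B$ is dominant, a property independent of $n$ and $m$. As $\mathfrak P$ is irreducible, this morphism is flat on a dense open subset. As $W^\circ$ is smooth over $\mathfrak P$, every component of $W$ dominates $S$. Choose a smooth pointed curve $(T,0)\to(W,\xi)$ whose generic point lies over the open subset of $S$ where $W$ is flat. The closure of the generic fibre of $W\times_ST$ is flat over $T$. Its fibre over $0$ contains $\xi$, agrees with $W_s^\circ$ on the open part, and gives an effective cycle representing $[W]_s$ \cite[\S11.1]{Fu}.
\end{proof}

\begin{lemma}\label{smoothing}
Let $\xi$ be a stable map of class $(1,B)$ to $\Sigma\times X$, with its $i$-th marked point over $z_i$ for $i\le n$. Suppose $\xi$ is a graph with irreducible rational tails attached at $z_1,\dots,z_k$. Then $\xi\in W_s$.
\end{lemma}

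\begin{proof}
The domain $\widetilde C$ is the special fibre of the blow-up of $\Sigma\times\operatorname{Spec}K[[t]]$ at the points $(z_\nu,0)$, $\nu\le k$. We can make this identification so that the marked points extend to sections, the $i$-th lying over $z_i$. The $P$-bundle on $\widetilde C$ defined by $\xi$ extends to all orders in $t$, because $H^2$ vanishes on a curve. At each order the induced $G$-bundle is a pull-back from $\Sigma$, because $H^1(\Sigma,\mathfrak g\otimes\OO)=H^1(\widetilde C,\mathfrak g\otimes\OO)$. The resulting formal arc in $\mathfrak B$ lifts to $S$. By Grothendieck's existence theorem we obtain a deformation of $\xi$ over $K[[t]]$ whose generic member lies in $W^\circ$.
\end{proof}

\section{Rational curves and quantum roots}

In this section we estimate the loci swept out by rational curves, and prove two facts about roots that are needed in \S3. Put $\delta_s(\gamma)=\dim\Gamma_s(\gamma)$. By a cycle we mean a connected effective $1$-cycle with rational components.

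\begin{lemma}\label{tails}
We have $\delta_s(\gamma)\le c(\gamma)+s-\ell_I^s(\gamma)$. If $\gamma$ is $s$-rigid, then it is $(s+1)$-rigid. In that case a general tuple in a top-dimensional component of $\Gamma_s(\gamma)$ lies with $o$ on only finitely many cycles of class $\gamma$, and all of them are integral.
\end{lemma}

\begin{proof}
Consider maps $\PP^1\to X$ of class $\gamma$, birational onto their images, with $s+2$ marked points of which the first goes to $o$. Modulo $PGL(2)$ they form a family that is empty or of pure dimension $c(\gamma)+s-1$.

A non-integral cycle is a sum $C_1+C_2$ of two nonzero cycles that meet, with $o\in C_1$. We record a point of $C_1\cap C_2$ together with the points lying on $C_1$, and use it as base point on $C_2$. This shows that the tuples lying on such cycles form a finite union of sets of dimension at most $\delta_{s_1}(\gamma_1)+\delta_{s_2}(\gamma_2)$, where $\gamma_1+\gamma_2=\gamma$ and $s_1+s_2=s$. By induction on $|\gamma|$, this is at most
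\[c(\gamma)+s-\ell_I^{s_1}(\gamma_1)-\ell_I^{s_2}(\gamma_2)\le c(\gamma)+s-\max\bigl(2,\ell^s_I(\gamma)\bigr).\]
Suppose a general tuple in a top-dimensional component lies on no non-integral cycle. By bend-and-break \cite[II.5]{Ko}, it lies on only finitely many integral ones. Then $\delta_s(\gamma)=c(\gamma)+s-1$ and $\ell_I^s(\gamma)=1$. This proves the first and last assertions. The second follows from $\delta_{s+1}(\gamma)\ge\delta_s(\gamma)+1$.
\end{proof}

Fix a maximal torus and a Borel subgroup in $P$. Let $\N$ be the set of positive roots whose support meets $I$. It has $d$ elements, and $d_J$ of them have support meeting $J$. For $\alpha\in\N$, the torus-stable curve from $o$ to $s_\alpha o$ has class $[\alpha^\vee]$, and
\[c([\alpha^\vee])=\sum_{\beta\in\N}\langle\beta,\alpha^\vee\rangle.\]
The Borel orbit of $s_\alpha o$ has dimension $\#\N(\alpha)$, where $\N(\alpha)=\{\beta\in\N\mid s_\alpha\beta<0\}$.

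Let $\alpha$ be positive and not simple, and choose $j$ with $\langle\alpha_j,\alpha^\vee\rangle>0$. Passing from $\alpha$ to $s_j\alpha$ lowers the length of the reflection by $2$ and the height of the coroot by $\langle\alpha_j,\alpha^\vee\rangle$. By induction, $\alpha$ is quantum if and only if $s_\alpha$ has length $2\hgt(\alpha^\vee)-1$ (compare \cite{BMO}). If $\alpha$ is quantum, then so is $s_j\alpha$, and its coroot is $\alpha^\vee-\alpha_j^\vee$. Over $\mathbf C$ the next lemma can be read off from \cite{BM}. We give a proof valid in all characteristics.

\begin{lemma}\label{quantum}
The $0$-rigid classes are the classes $[\alpha^\vee]$ with $\alpha\in\N$ quantum.
\end{lemma}

\begin{proof}
Among the quantum roots of a given class $\gamma\ne0$, choose $\alpha$ with $\hgt(\alpha^\vee)$ maximal. We claim that $\langle\alpha_j,\alpha^\vee\rangle\ge0$ for $j\notin I$. If the pairing is $-1$, then $s_j\alpha$ is quantum. If it is less than $-1$, then $s_\alpha\alpha_j$ is long, hence quantum. In either case the new root has coroot $\alpha^\vee+\alpha_j^\vee$, contrary to maximality. By the claim, $s_\alpha$ makes at most $\sum\langle\beta,\alpha^\vee\rangle$ positive roots outside $\N$ negative, the sum being over the positive roots outside $\N$. Subtracting this from the length of $s_\alpha$ gives $\#\N(\alpha)\ge c(\gamma)-1$. So $\gamma$ is $0$-rigid.

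Conversely, let $\gamma$ be $0$-rigid. A top-dimensional component of $\Gamma_0(\gamma)$ is a Schubert variety. The torus-fixed point of its open cell is joined to $o$ by finitely many cycles of class $\gamma$. These are integral, and they are torus-stable. Hence $\gamma=[\alpha^\vee]$ for some $\alpha\in\N$ with $\#\N(\alpha)=c(\gamma)-1$. In the sum for $c(\gamma)$, the terms with $s_\alpha\beta\in\N$ cancel. The other terms are positive, and $\alpha$ contributes $2$. So $\langle\beta,\alpha^\vee\rangle=1$ for all $\beta\ne\alpha$ in $\N(\alpha)$. The same holds for every positive $\beta\neq\alpha$ with $s_\alpha\beta<0$, because $\beta$ or $-s_\alpha\beta$ lies in $\N(\alpha)$. Summing the pairings over all positive roots shows that $s_\alpha$ has length $2\hgt(\alpha^\vee)-1$.
\end{proof}

For $\beta\in\N$, put $\hat\beta=\beta$ if $\beta$ is quantum. Otherwise let $\hat\beta$ be the highest root with the same support as $\beta$. Then $\hat\beta$ is quantum, so $\gamma_\beta=[\hat\beta^\vee]$ is $0$-rigid. The space $\uu=T_oX$ has a basis of root vectors $v_\beta$ of weight $-\beta$, $\beta\in\N$. Let $V(\gamma)\subseteq\uu$ be the span of the derivatives at $\infty$ of all maps $h:\PP^1\to X$ of class $\gamma$ with $h(\infty)=o$.

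\begin{lemma}\label{span}
We have $v_\beta\in V(\gamma_\beta)$. If $G$ is simple with highest root $\theta$, then $V(\gamma_\theta)=\uu$.
\end{lemma}

\begin{proof}
The torus-stable curve shows that $v_{\hat\beta}\in V(\gamma_\beta)$. It remains to treat the case where $\hat\beta$ is the highest root of the subsystem generated by its support. Let $G'\subseteq G$ be the corresponding simple subgroup. We show that the preimage $\widetilde V\subseteq\mathfrak g$ of $V(\gamma_\beta)$ contains every root vector of $G'$.

The space $\widetilde V$ is $P$-stable and contains the lowest root space of $G'$. The orbit of this line under the Borel subgroup of $G'$ is dense in its $G'$-orbit. So $\widetilde V$ contains the $G'$-orbits of all long root vectors $x_\mu$. Given a short root $\eta$, choose a long root $\mu$ with $\langle\eta,\mu^\vee\rangle=1$. Then $\kappa=\eta-\mu$ is a root and $\mu-\kappa$ is not. Hence the root subgroup of $\kappa$ sends $x_\mu$ to $x_\mu\pm t\,x_\eta+\cdots$, and $x_\eta\in\widetilde V$.
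\end{proof}

We write $\gamma'\le\gamma$ when $\gamma-\gamma'$ is effective.

\begin{lemma}\label{packing}
Let $\gamma$ be effective, and let $n_\beta$, $\beta\in\N$, be positive integers. There are integers $0\le\mu_\beta\le n_\beta$ and a subset $J\subseteq I$ such that
\begin{enumerate}
\item $\sum\mu_\beta\gamma_\beta\le\gamma$;
\item $\mu_\beta=n_\beta$ whenever the support of $\beta$ misses $J$;
\item the sum of the remaining $\mu_\beta$ is at least $\ell^0_J(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w(\beta)=\hgt(\beta^\vee)$ if $\beta$ is quantum, and $w(\beta)=w(\hat\beta)+1$ otherwise. Among the choices satisfying (1), take one that maximizes $\sum\mu_\beta w(\beta)$. Let $J$ be the set of coordinates in which (1) is an equality. Since $\beta$ and $\hat\beta$ have the same support, (3) follows from the definition of $\ell_J^0$.

Suppose (2) fails, and let $\beta$ be a counterexample with $w(\beta)$ least. If $\beta$ is simple, we can increase $\mu_\beta$ by one. Otherwise put $\beta'=\hat\beta$ if $\beta$ is not quantum, and $\beta'=s_j\beta$ with $\langle\alpha_j,\beta^\vee\rangle=1$ if it is. If $\beta'\notin\N$, then $\gamma_\beta=l_j$ with $j\notin J$, and again we can increase $\mu_\beta$. If $\beta'\in\N$, then $w(\beta')<w(\beta)$, so $\mu_{\beta'}=n_{\beta'}\ge1$. Also $\gamma_\beta-\gamma_{\beta'}$ is zero or is $l_j$ with $j\notin J$. So we can move one unit from $\mu_{\beta'}$ to $\mu_\beta$. Each case contradicts maximality.
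\end{proof}

\section{Curves of genus $g$ in homogeneous varieties}

In this section we prove Theorem \ref{dimension} and the irreducibility of $\Mor(\Sigma,B)$.

Let $U$ be the unipotent radical of the parabolic subgroup opposite to $P$. We identify it with the open cell $Uo\subset X$, and its Lie algebra with $\uu$. The complement of the cell is a divisor $D=\bigcup_{i\in I}D_i$ with $D_i\cdot l_j=\delta_{ij}$. The determinant of the action map $\uu\otimes\OO_X\to T_X$ is invertible on $U$, so its divisor is $\sum c(l_i)D_i$. Writing $U$ as a product of root subgroups gives coordinates on it. We fix a cocharacter $\lambda$ of the torus that contracts $U$ to $1$.

\begin{lemma}\label{torsor}
Let $C$ be a smooth projective curve of genus $g'$ and $q\in C$. Consider a $U$-torsor on $C\times T$ with a section along $q\times T$. The condition that this section extend over $C$ is represented by a closed subscheme of $T$, locally defined by $g'd$ equations. The extension is unique.
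\end{lemma}

\begin{proof}
Use a central series of $U$ with $d$ quotients $\mathbf G_a$. At each step, the obstruction to lifting the section lies in $H^1(C,\OO_C)\otimes\OO_{T'}$, where $T'$ is the subscheme obtained so far. Where it vanishes, the lift is determined by its value at $q$.
\end{proof}

The same filtration shows that, for any $K$-algebra $R$, an element of $U(R((t)))$ factors uniquely as $h^+h$, where $h^+\in U(R[[t]])$ and the coordinates of $h$ lie in $t^{-1}R[t^{-1}]$. We call $h$ its \emph{principal part}. An arc $\operatorname{Spec}K[[t]]\to X$ has \emph{type} $(i,e)$ if it meets $D$ at a smooth point of $D$ on $D_i$, with contact order $e\ge1$. The type depends only on the principal part. Let $Q_{i,e}$ be the closure of the set of principal parts of type $(i,e)$.

\begin{lemma}\label{local}
$Q_{i,e}$ is an irreducible affine variety of dimension at most $e(c(l_i)-1)$. It is stable under $\lambda$ and under rescaling of $t$, and it contains $Q_{i,1}$.
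\end{lemma}

\begin{proof}
For $N>e$, the jets modulo $t^N$ of type $(i,e)$ form a smooth irreducible variety of dimension $Nd-e$. The principal part is given by finitely many regular functions on the scheme of arcs of this type, so it depends only on the jet for $N$ large. It is constant on the orbits of $U(K[t]/t^N)$. At a jet $f$, the differential of the orbit map is $\uu\otimes\OO\to f^*T_X$ modulo $t^N$, whose cokernel has length at most $e\,c(l_i)$. So the orbits have dimension at least $Nd-e\,c(l_i)$, which gives the bound.

Stability is clear. Finally, let $h$ be a principal part of type $(i,1)$ and let $e\ge2$. Substituting $t^{-1}+at^{-e}$ for $t^{-1}$, with $a\ne0$, gives a principal part of type $(i,e)$. It tends to $h$ as $a\to0$.
\end{proof}

Let $\tau=(i_a,e_a)_{a\in A}$ be a finite list of types. We put
\[Q_\tau=\prod_{a\in A}Q_{i_a,e_a},\qquad\gamma(\tau)=\sum_{a\in A}l_{i_a},\qquad H_\tau=\Conf_A(\Aff^1)\times Q_\tau,\]
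where $\Conf_A$ denotes tuples of distinct points. Note that $\gamma(\tau)$ ignores the multiplicities $e_a$. Let $y$ be the coordinate on $\Aff^1$. By Lemma \ref{torsor} in genus zero, a point $(u_a,h_a)$ of $H_\tau$ determines a rational map $h(y)$ to $U$, with $h(\infty)=1$, with principal part $h_a(y-u_a)$ at $u_a$, and with no other poles. Its coordinates are polynomials in the $1/(y-u_a)$, without constant term, whose coefficients are regular on $H_\tau$. Let $\res h\in\uu$ be the coefficient of $1/y$ in its expansion at $\infty$. Rescaling $y$ defines an action of $\Gm$ on $H_\tau$ for which $\res$ has weight one.

\begin{lemma}\label{residues}
The span of $\res(H_\tau)$ contains $V(\gamma(\tau))$.
\end{lemma}

\begin{proof}
By Lemma \ref{local} we may assume that all $e_a=1$. Put $\gamma=\gamma(\tau)$. The maps $h:\PP^1\to X$ of class $\gamma$ with $h(\infty)=o$ form a scheme of pure dimension $c(\gamma)$. By Kleiman's theorem, a general member of any component meets $D$ only at smooth points. By Lemma \ref{local}, such maps with $N$ poles depend on at most $N+c(\gamma)-|\gamma|$ parameters. So a general member has $|\gamma|$ simple poles and comes from $H_\tau$. Its derivative at $\infty$ is $\res h$.
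\end{proof}

The next lemma is in the spirit of Rado's theorem on independent transversals.

\begin{lemma}\label{rado}
Let $H_1,\dots,H_k$ be irreducible varieties with $\Gm$-actions, and let $\varphi_\nu:H_\nu\to\V$ be morphisms of weight one to a vector space. Let $\V_\nu$ be the span of the image of $\varphi_\nu$. For a set $L$ of indices, let $r(L)$ be the largest rank of a family of vectors $(v_\nu\in\V_\nu)_{\nu\in L}$. Let $\Y\subseteq H=\prod H_\nu$ be the zero scheme of $\sum\varphi_\nu$.
\begin{enumerate}
\item Every component of $\Y$ has codimension at least $r(\{1,\dots,k\})$.
\item Suppose $r(L)=\dim\V$ whenever $L$ omits just one index. Then $\Y$ is irreducible and generically reduced of codimension $\dim\V$, and $\Gm^k\cdot\Y$ is dense in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi\subseteq H$ be irreducible and closed. At a general point $h$ of $\Pi$, let $\rk\Pi$ be the dimension of the span of the $\varphi_\nu(h_\nu)$, and let $L$ be the set of $\nu$ for which this span contains $\V_\nu$. We prove by induction on $k$ that
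\begin{equation}\label{rank}
\codim\Pi+\rk\Pi\ \ge\ r(L)+k-\#L\ \ge\ r(\{1,\dots,k\}).
\end{equation}
The second inequality is clear, and so is the first when $\#L=k$. Otherwise let $\Pi_L$ be the closure of the projection of $\Pi$ to the factors in $L$. By induction, $\codim\Pi_L+\rk\Pi_L\ge r(L)$. The span is generated by the vectors indexed by $L$ and by $\rk\Pi-\rk\Pi_L$ others. Once the corresponding coordinates are fixed, each remaining $h_\nu$ lies in a proper closed subset of $H_\nu$. Hence
\[\codim\Pi\ge\codim\Pi_L+k-\#L-(\rk\Pi-\rk\Pi_L),\]
and \eqref{rank} follows.

The scheme $\widetilde\Y=\{(a,h)\in\Gm^k\times H\mid\sum a_\nu\varphi_\nu(h_\nu)=0\}$ is isomorphic to $\Gm^k\times\Y$. Its equations are linear in $a$. So a component of $\widetilde\Y$ whose image in $H$ has closure $\Pi$ has codimension at least $\codim\Pi+\rk\Pi$. This proves (1).

The same codimension is at most $\dim\V$. Under the hypothesis of (2), the middle term of \eqref{rank} exceeds $\dim\V$ unless $\#L=k$. Hence $\rk\Pi=\dim\V$ and $\Pi=H$. Over the locus of full rank, $\widetilde\Y$ is open in the vector bundle of linear relations among the $\varphi_\nu(h_\nu)$. It is nonempty, because for general $h$ any $k-1$ of these vectors span $\V$. This proves (2).
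\end{proof}

Fix $q\in\Sigma$, a nonempty open set $\Omega\subseteq\Sigma-q$, and an \'etale map $t:\Omega\to\Aff^1$. A point $(x_a,h_a)$ of $\Conf_A(\Omega)\times Q_\tau$ defines a $U$-torsor on $\Sigma$, with transition function $h_a(t-t(x_a))$ near $x_a$. Its sections are the rational maps from $\Sigma$ to $U$ with exactly these principal parts. Let
\[F_\tau\subseteq\Conf_A(\Omega)\times Q_\tau\]
be the closed subscheme of Lemma \ref{torsor} over which such a map exists. It is stable under $\lambda$. We call a component of $F_\tau$ \emph{dominant} if it dominates $\Omega^A$.

We now let the poles collide. Partition $A$ into nonempty clusters $A_1,\dots,A_k$, with lists of types $\tau_1,\dots,\tau_k$, and choose general points $p_1,\dots,p_k\in\Omega$. Let $[p_\nu]\in H^1(\Sigma,\OO)$ be the class of the polar part $1/(t-t(p_\nu))$ at $p_\nu$. By Serre duality, any $g$ or fewer of these classes are independent. Define
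\begin{equation}\label{Y}
\Y=\Bigl\{\sum_\nu[p_\nu]\otimes\res h_\nu=0\Bigr\}\subseteq H=\prod_\nu H_{\tau_\nu}.
\end{equation}
Let $\Omega'\subseteq\Omega^A$ be the open set where the $t(x_a)$ are distinct.

\begin{proposition}\label{degeneration}
There are an irreducible variety $T$, a flat morphism $\epsilon:T\to\Aff^1$ with fibre $T_0=H$, and a closed subscheme $\F\subseteq T$ locally defined by $gd$ equations, such that
\begin{enumerate}
\item $\F_0=\Y$ as schemes;
\item over $\epsilon\ne0$, the scheme $\F$ is isomorphic to $\Gm\times F_\tau|_{\Omega'}$;
\item for every dominant component $F'$ of $F_\tau$, the closure of $\Gm\times F'|_{\Omega'}$ meets $\F_0$.
\end{enumerate}
In particular, every dominant component has dimension at most $\dim\Y$.
\end{proposition}

\begin{proof}
In $\Aff^1\times\prod\Conf_{A_\nu}(\Aff^1)\times\Omega^A$, with coordinates $(\epsilon,u_a,x_a)$, impose the equations
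\[t(x_a)=t(p_\nu)+\epsilon u_a\qquad(a\in A_\nu).\]
The resulting scheme is \'etale over $\Aff^1\times\prod\Conf_{A_\nu}(\Aff^1)$. Delete the locus where $t(x_a)=t(x_b)$ for some $a,b$ in different clusters. Delete also all components of the fibre $\epsilon=0$ except the one where $x_a=p_\nu$ for all $\nu$ and $a\in A_\nu$. What remains is a variety $\mathcal D$, smooth over $\Aff^1$, which equals $\Gm\times\Omega'$ over $\epsilon\ne0$. Put $T=\mathcal D\times Q_\tau$.

Let $h_\nu(y)$ be the universal map on $H_{\tau_\nu}$. The coordinates of
\[\tilde h_\nu=h_\nu\bigl((t-t(p_\nu))/\epsilon\bigr)\]
are polynomials without constant term in the functions $\epsilon/(t-t(x_a))$, $a\in A_\nu$. The section $x_a$ is open and closed in the divisor $t=t(x_a)$ of $\Omega\times T$, and the rest of this divisor misses the sections of the same cluster. So these sections have a Zariski neighborhood, disjoint from the sections of the other clusters, on which $\tilde h_\nu$ is regular away from them. With the $\tilde h_\nu$ as transition functions we obtain a $U$-torsor on $\Sigma\times T$, trivialized along $q$. Let $\mathfrak a\subseteq\OO_T$ be the ideal given by Lemma \ref{torsor}.

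We have
\[\tilde h_\nu\equiv1+\frac{\epsilon\,\res h_\nu}{t-t(p_\nu)}\pmod{\epsilon^2}.\]
So the torsor is trivial on $T_0$, and $\mathfrak a\subseteq(\epsilon)$. Modulo $\epsilon^2$, the obstruction to extending this trivialization is the class $\epsilon\sum[p_\nu]\otimes\res h_\nu$. Thus $\mathfrak a+(\epsilon^2)$ is generated by $\epsilon^2$ and the coordinates of this class. The ideal $\epsilon^{-1}\mathfrak a$ therefore defines a subscheme $\F$ satisfying (1).

For $\epsilon\neq0$, the principal part of $\tilde h_\nu$ at $x_a$ is $h_a((t-t(x_a))/\epsilon)$. Rescaling by $\epsilon$ gives (2). Finally, a component $F'$ is closed and $\lambda$-stable, so with $(x,h)$ it contains $(x,1)$. If it is dominant, it contains $\Omega'\times\{1\}$, and the closure in (3) contains $\mathcal D\times\{1\}$.
\end{proof}

\begin{proposition}\label{estimate}
Let $B=\sum e_al_{i_a}$, and let $F'$ be a component of $F_\tau$. Let $A'\subseteq A$ be a maximal subset such that $F'$ dominates $\Omega^{A'}$, and put $\gamma=\sum_{a\in A'}l_{i_a}$. Suppose we are given roots $\beta_1,\dots,\beta_r\in\N$, none occurring more than $g$ times, and effective classes $\gamma_\nu$ with $v_{\beta_\nu}\in V(\gamma_\nu)$ and $\sum\gamma_\nu\le\gamma$. Then
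\[\dim F'\le c(B)-|B-\gamma|-r.\]
\end{proposition}

\begin{proof}
Choose disjoint clusters $A_1,\dots,A_r\subseteq A'$ with $\gamma(\tau_\nu)=\gamma_\nu$. Let $A''$ be their union and $\tau''$ its list of types. The vectors $[p_\nu]\otimes v_{\beta_\nu}$ are independent. By Lemmas \ref{residues} and \ref{rado} and Proposition \ref{degeneration}, the general fibre of $F_{\tau''}\to\Omega^{A''}$ has dimension at most $\dim Q_{\tau''}-r$.

The image of $F'$ in $\Omega^A$ has dimension $|\gamma|$ and dominates $\Omega^{A''}$. The fibre of $F'$ over a general point $x$ of this image is a closed $\lambda$-stable subset of $Q_\tau$, so each of its components contains $1$. Project this fibre to the factors outside $A''$. The preimage of $1$ then has dimension at least
\[\dim F'-|\gamma|-(\dim Q_\tau-\dim Q_{\tau''}).\]
It lies in the fibre of $F_{\tau''}$ over $(x_a)_{a\in A''}$, since trivial principal parts can be omitted. Hence $\dim F'\le|\gamma|+\dim Q_\tau-r$. By Lemma \ref{local}, $\dim Q_\tau\le c(B)-|B|$.
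\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
Let $M$ be a component of $\Mor(\Sigma,B)$. By Kleiman's theorem, a general $f\in M$ meets $D$ only at smooth points of $D$, and $f^{-1}(D)\subset\Omega$. Such a map is determined by $f(q)\in U$ and its principal parts. So $\dim M\le d+\dim F'$ for a component $F'$ of some $F_\tau$ with $\sum e_al_{i_a}=B$.

Let $\gamma$ be as in Proposition \ref{estimate}. Apply Lemma \ref{packing} to $\gamma$ with all $n_\beta=g$. By Lemma \ref{span}, the hypothesis of the proposition holds with $r\ge g(d-d_J)+\ell_J^0(\gamma)$ for some $J$. The classes $l_i$ are $0$-rigid, so $\ell^0_J(B)\le\ell^0_J(\gamma)+|B-\gamma|$. Therefore
\[\dim M\le d+c(B)-g(d-d_J)-\ell^0_J(B)=\rho(B)+gd_J-\ell^0_J(B).\qedhere\]
\end{proof}

\begin{proposition}\label{irreducible}
If \eqref{star} holds for $m=0$, then $\Mor(\Sigma,B)$ is nonempty, irreducible and reduced, of dimension $\rho(B)$.
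\end{proposition}

\begin{proof}
Both $X$ and $\Mor(\Sigma,B)$ are products over the simple factors of $G$, and the hypothesis passes to the factors. So let $G$ be simple. Apply Lemma \ref{packing} to $B$, with $n_\theta=g+1$ and all other $n_\beta=g$. If $J\ne\emptyset$, the sum in part (3) is at least $gd_J+1$. So in every case $\mu_\beta=n_\beta$ for all $\beta$. We obtain a list of $gd+1$ classes $\gamma_\beta$, labelled by roots, whose sum is at most $B$. If any one entry is omitted, the others can be relabelled so that every root occurs $g$ times, with $v_\beta\in V(\gamma')$ whenever $\gamma'$ has label $\beta$. Indeed $V(\gamma_\theta)=\uu$, so one copy of $\gamma_\theta$ can take over the omitted label.

Let $F'$ and $\gamma$ be as in Proposition \ref{estimate}, and suppose $\gamma\ne B$. By omitting at least one and at most $|B-\gamma|$ entries, we can make the sum of the list at most $\gamma$. Then $r\ge gd+1-|B-\gamma|$, and $\dim F'<c(B)-gd=\rho(B)-d$. But all components of $\Mor(\Sigma,B)$ have dimension at least $\rho(B)$. So the general member of each has $|B|$ simple poles, and gives a point of a dominant component of $F_\tau$. Here and below $\tau$ is the list with all $e_a=1$ and $\gamma(\tau)=B$.

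Partition $A$ into $gd+1$ clusters according to our list, and singletons. Lemma \ref{rado}(2) applies to \eqref{Y}. So $\Y$ is irreducible and generically reduced, of dimension $\dim H-gd\le c(B)-gd$. The principal parts at its generic point $\eta$ have type exactly $(i_a,1)$, because $\Gm^k\cdot\Y$ is dense. Since $\F$ is cut out by $gd$ equations, the local ring $\OO_{\F,\eta}$ has dimension at least one. Its quotient by $\epsilon$ is a field. So it is a discrete valuation ring with uniformizer $\epsilon$.

Thus exactly one component of $\F$ passes through $\eta$. It is generically reduced and does not lie in $\F_0$. Its general point gives a morphism $\Sigma\to X$ of class $B$, so $\Mor(\Sigma,B)$ is nonempty. Every dominant component of $F_\tau$ has dimension at least $\dim H-gd$, so by Proposition \ref{degeneration}(3) its limit is all of $\Y$. Hence there is only one dominant component $F'$. It is generically reduced, of dimension $\dim\Y$.

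Let $M'$ be the scheme of pairs $(f,x)$ in $\Mor(\Sigma,B)\times\Conf_A(\Omega)$ such that $f(q)=o$ and $f$ has type $(i_a,1)$ at $x_a$. The map $U\times M'\to\Mor(\Sigma,B)$ is \'etale with dense image. The scheme of arcs of type $(i,1)$ is reduced, so taking principal parts defines a morphism of schemes $M'\to F_\tau$. It is a monomorphism, by the uniqueness in Lemma \ref{torsor}. Every component of $M'$ has dimension at least $c(B)-gd\ge\dim F'$, so it dominates $F'$. The local ring of $F_\tau$ at the generic point of $F'$ is a field, and a monomorphism from a nonempty scheme to the spectrum of a field is an isomorphism. So $M'$ is irreducible and generically reduced, of dimension $c(B)-gd$. Hence $\Mor(\Sigma,B)$ is irreducible and generically reduced, of dimension $\rho(B)$. Being a local complete intersection, it is reduced.
\end{proof}

\section{The range of the composition law}

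We return to the notation of \S1. Two distinct maps $\Sigma\to X$ of classes at most $B$ agree at a number of points bounded in terms of $B$. So for $n$ large, such a map is determined by its values at the $z_i$, even after a bounded number of these points is discarded.

\begin{proof}[Proof of Theorem \ref{main}]
Since $\ell_J^0\ge\ell_J^m$, Proposition \ref{irreducible} applies. By Proposition \ref{compare}(1), enumerativity will follow from
\begin{equation}\label{boundary}
\dim\ev(\partial W_s)<\rho(B)+m.
\end{equation}
A point of $\partial W_s$ consists of a map $f':\Sigma\to X$ of some class $B'\le B$ and at least one tree of rational curves. A tree carries at most one of the first $n$ marked points. We fix the discrete data and count the parameters on which the evaluation depends once $f'$ is given.

A point $w_j$ on $\Sigma$ contributes one parameter. Consider a tree of class $\gamma\ne0$ that carries $e$ of the points $w_j$. If it carries one of the first $n$ points, then its point of attachment is fixed, and it contributes at most $\delta_e(\gamma)$. Otherwise it contributes at most $1+\delta_{e-1}(\gamma)$ if $e\ge1$, and nothing if $e=0$. By Lemma \ref{tails}, the contribution is in all cases at most $c(\gamma)+e-\ell_I^e(\gamma)$. A tree of class zero carries at least two marked points, so it contributes at most $e-1$.

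Let $k_0$ be the number of trees of class zero, and let $(\gamma_\nu,e_\nu)$ be the data of the other trees. By Theorem \ref{dimension}, there is a $J$ for which the total number of parameters, including those of $f'$, is at most
\[\rho(B)+m+gd_J-\ell^0_J(B')-\sum_\nu\ell_I^{e_\nu}(\gamma_\nu)-k_0.\]
If $J=\emptyset$, this is less than $\rho(B)+m$ because there is at least one tree. If $J\ne\emptyset$, it is less than $\rho(B)+m$ because
\[\ell^0_J(B')+\sum_\nu\ell_I^{e_\nu}(\gamma_\nu)\ge\ell^m_J(B)>gd_J.\]
This proves \eqref{boundary}.

In characteristic zero, $\Lambda$ is reduced by Kleiman's theorem, since $\Mor(\Sigma,B)$ is generically smooth. Finally, take $m=0$ and $n$ large. The image of $\Mor(\Sigma,B)$ in $X^n$ has dimension $\rho(B)$, so it has positive intersection number with some product of linear sections. Hence $\Phi_{(B,g)}$ is not identically zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
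Take $n$ large. Since $\mathfrak P\to\mathfrak B$ is dominant, we have $\rho(B)\ge0$.

Suppose first that $\Mor(\Sigma,B)$ has a component $M$ of dimension greater than $\rho(B)$. As $B\ne0$, the image of $M\times\Sigma^m$ in $X^{n+m}$ has dimension greater than $\rho(B)+m$. Choose the $Y_i$ and $Z_j$ among the components of linear sections of $X$, subject to \eqref{codim}, so that their product has nonzero intersection class with the closure of this image. By Kleiman's theorem, $\Lambda$ is then infinite.

We may now assume that $\Mor(\Sigma,B)$ is empty or of dimension $\rho(B)$. Consider all pairs consisting of a nonempty $J$ and a decomposition $B=B'+\gamma_1+\dots+\gamma_k$ as in the definition of $\ell^m_J(B)$. Choose one with $gd_J-k$ maximal and, subject to this, with $J$ maximal. Since \eqref{star} fails, $gd_J-k\ge0$.

The fibre $X'$ of $X\to X_J$ is a homogeneous variety with index set $I-J$, possibly a point, and $B'$ is a class on it. We claim that $B'$ satisfies \eqref{star} on $X'$ for $m=0$. Otherwise, for some nonempty $J'\subseteq I-J$, the class $B'$ is the sum of an effective $(J\cup J')$-vertical class and at most $g(d_{J\cup J'}-d_J)$ classes that are $0$-rigid on $X'$. These are $0$-rigid on $X$ too, and we get a decomposition for $J\cup J'$ that contradicts our choice. By Proposition \ref{irreducible}, applied to the fibres, $\Mor(\Sigma,B')$ is nonempty of dimension
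\[d_J+c(B')+(d-d_J)(1-g)=\rho(B')+gd_J.\]
In particular $B'\neq B$, so $k\ge1$. By Lemma \ref{tails} we may increase $s_1$ until $\sum s_\nu=m$.

Let $\mathcal T_\nu$ be the space of maps $\PP^1\to X$ of class $\gamma_\nu$, birational onto their images, with $s_\nu+2$ distinct marked points, modulo $PGL(2)$. We shrink it to the open subset where the evaluation map is quasi-finite. This subset is $G$-stable, and it is nonempty by Lemma \ref{tails}. To the graph of $f'\in\Mor(\Sigma,B')$ attach at each $z_\nu$, $\nu\le k$, a member of $\mathcal T_\nu$ by its first marked point. Let its second marked point serve as the $\nu$-th fixed point, and distribute the $w_j$ among the remaining marked points of the tails. By Lemma \ref{smoothing} these stable maps lie in $\partial W_s$. They form a family of dimension
\[\rho(B')+gd_J+\sum_\nu(c(\gamma_\nu)+s_\nu-1)=\rho(B)+m+gd_J-k\ge\rho(B)+m.\]
So one of them, say $\xi$, does not lie in $\overline{W^\circ_s}$.

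We claim that $\xi$ is isolated in its fibre under $\ev:W_s\to X^{n+m}$. Consider a one-parameter deformation of $\xi$ inside this fibre. Its general member is obtained by smoothing some of the $k$ nodes. On $\Sigma$ this member agrees with $f'$ at $z_{k+1},\dots,z_n$, so it equals $f'$ there. Smoothing a node would increase the class carried by $\Sigma$, so no node is smoothed. The $\nu$-th tail stays over $z_\nu$, because it carries the $\nu$-th marked point. All the marked points of each tail thus keep their images. By the choice of $\mathcal T_\nu$, the deformation is constant, as claimed.

By Proposition \ref{compare}(2), we may take $R$ effective with a component through $\xi$. The map $\ev$ is generically finite on this component. So $\ev_*R$ is a nonzero effective cycle of dimension $\rho(B)+m$. It has positive intersection number with $\prod Y_i\times\prod Z_j$ for suitable components $Y_i,Z_j$ of linear sections. For these, Proposition \ref{compare}(1) gives $\length\Lambda<\Phi_{(B,g)}(Y_\cdot\mid Z_\cdot)$.
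\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) The coroot of a long positive root is at most $\theta^\vee$. A short quantum root is supported on a diagram of type $A$, so its coroot has coefficients at most $1$. One can descend from $\theta^\vee$ to a simple coroot through coroots of quantum roots, subtracting one simple coroot at a time. So the $0$-rigid degrees are $1,\dots,a$, and $\ell^0_I(B)=\lceil b_i/a\rceil$.

(2) The $0$-rigid classes are the sums of the $l_i$ over intervals of $I$. In a decomposition of $B$, the number of intervals that meet $J$ is $\sum b_{j_\nu}$ minus the sum over $\nu$ of the number of intervals containing both $j_\nu$ and $j_{\nu+1}$. The latter numbers are bounded by the stated minima, and the bounds can be attained simultaneously.

(3) Rational plane curves of degree $e$ pass through $3e-1$ general points. So degree $e$ is $s$-rigid exactly when $s\ge3(e-1)$. For $b\geq1$ this gives $\ell^m_I(B)=\max(1,b-\lfloor m/3\rfloor)$.

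(4) An $s$-rigid class satisfies $c(\gamma)+s-1\le(s+1)d$. So a decomposition with $k$ rigid terms gives $\sum_{j\in J}c(l_j)b_j\le k(d+1)+m(d-1)$. Since $d_J\le\sum_{j\in J}d_{\{j\}}$, the hypothesis forces $k>gd_J$.
\end{proof}

\end{document}
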